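\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{[[ #1 ]]}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\Gal}{Gal}
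\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\begin{document}
\title{On the growth of even $K$-groups of rings of integers in arbitrary layers of $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \footnotesize
\noindent Let $p$ be an odd prime, and let $F_\infty/F$ be a finitely ramified extension of a number field whose Galois group is a uniform pro-$p$ group. Lim determined the leading term in the growth of the $p^n$-torsion of the even $K$-groups along the layers cut out by the lower $p$-series. We extend this result to arbitrary finite layers $L$, which need not be Galois over $F$. For fixed large $k$, we show that $\log_p|K_{2i-2}(\Op_L)[p^k]|/[L:F]$ is within any prescribed distance of the $\mu$-invariant, unless $L$ lies in one of finitely many Galois subextensions of smaller dimension. Such exceptions cannot be avoided. We also obtain a power saving in the error term for the natural layers of every subextension with Galois closure $F_\infty$, and for all finite layers when the Lie algebra is simple. These results rest on new estimates for the coinvariants of torsion modules over mod $p$ Iwasawa algebras with respect to non-normal open subgroups.
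\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime and $i\geq 2$ is an integer. The class number formula of Iwasawa \cite{Iw59} has a counterpart for the even $K$-groups $K_{2i-2}(\Op_F)$ of rings of integers. For a cyclotomic $\Zp$-extension it is due to Coates \cite{C72} and Ji-Qin \cite{JQ}. Lim \cite{Lim} carried the question over to a finitely ramified extension $F_\infty/F$ whose Galois group $G$ is a uniform pro-$p$ group of dimension $d$. Writing $F_n$ for the fixed field of $G_n=G^{p^n}$, he proved in \cite[Theorem 4.3.1]{Lim} that
\begin{equation}\label{Lim formula}
\log_p\big|K_{2i-2}(\Op_{F_n})[p^n]\big| = \mu p^{dn}+O(np^{(d-1)n}),
\end{equation}
where $\mu$ is the $\mu_G$-invariant of the second Iwasawa cohomology group of $\Zp(i)$.

When $G$ is noncommutative, many of the most natural layers of $F_\infty/F$ are not Galois over $F$. Examples are the radical extensions $F(a^{1/p^n})$ and the fields generated by a single torsion point of an abelian variety. The degree of such a field $L$ is far smaller than that of its Galois closure, and the error term of (\ref{Lim formula}) for the closure already exceeds $[L:F]$. The purpose of this paper is to extend (\ref{Lim formula}) to arbitrary finite layers.

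Our first result (Theorem \ref{main all}) concerns the main term. For every $\eps>0$, there are finitely many Galois subextensions of $F_\infty/F$ of dimension $<d$ such that every finite layer $L$ contained in none of them satisfies
\[ \Big|\log_p\big|K_{2i-2}(\Op_L)[p^k]\big|-\mu_k[L:F]\Big|\leq \eps k[L:F]\qquad\mbox{for all } k\geq 1. \]
Here $\mu_k$ is a truncation of $\mu$, which equals $\mu$ for large $k$. No hypothesis is added to those of Lim, and exceptional subextensions do occur (Remark \ref{exceptions}).

We then turn to the error term. Let $L_\infty$ be any subextension with Galois closure $F_\infty$, let $r$ be the dimension of $\Gal(F_\infty/L_\infty)$, and put $L_n=L_\infty\cap F_n$. Formula (\ref{Lim formula}) is the case $r=0$. For $r\geq 1$ we prove (Theorem \ref{main tower}) that
\[ \log_p\big|K_{2i-2}(\Op_{L_n})[p^n]\big| = \mu[L_n:F]+O\big([L_n:F]\,p^{-\theta n}\big)\qquad\mbox{for every } \theta<2^{1-r}. \]
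With a smaller exponent, the estimate can be made uniform in the layer (Theorem \ref{main uniform}). In particular, if the Lie algebra of $G$ is simple, then for \emph{every} finite layer $L$ and every $k\geq 1$ one has
\[ \log_p\big|K_{2i-2}(\Op_{L})[p^k]\big| = \mu_k[L:F]+O\big(k[L:F]^{1-\eta}\big), \]
with an explicit $\eta>0$ depending only on $d$.

The arithmetic input is taken from \cite{Lim}. It reduces the problem to bounding $\dim_{\Fp}M_U$, where $M$ is a torsion $\Fp\ps{G}$-module and $U$ is an arbitrary open subgroup of $G$. For $U=G_n$, such bounds go back to Harris \cite{Har} in characteristic zero; in characteristic $p$ see Perbet \cite{Per} and Bergeron-Linnell-L\"uck-Sauer \cite{BLLS}. For non-normal $U$, the closest earlier works known to us are those of Marshall \cite{Mar} and Hu \cite{Hu}, which treat particular families of congruence subgroups in products of copies of $\mathrm{SL}_2(\Zp)$ or $\mathrm{GL}_2(\Zp)$.

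We give two independent arguments, both valid for every $G$. The first (Proposition \ref{Farber}) shows that $\dim M_U$ is small compared with $|G:U|$ as soon as certain finitely many elements have few fixed points on $G/U$. This is a mod $p$ version, for $p$-adic Lie groups, of the approximation theorem of Farber \cite{Far}. We show that a minimal counterexample has a nonzero annihilator, and then push this annihilator into a subgroup of smaller dimension. The former step is close to the uniqueness of rank functions on simple Noetherian rings, due to Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}, and the latter to Ardakov's theory of controller subgroups \cite{Ard}. The second argument (Proposition \ref{power}) is quantitative. From Marshall we take the idea of playing the invariants of conjugate subgroups against one another. We combine it with a triangularity argument akin to that in Arsovski's work on Kakeya sets \cite{Ars}, and obtain an inequality that loses so little that it can be iterated until $U$ has become normal. The passage from an arbitrary open subgroup to an approximate subalgebra is in the spirit of Finis-Lapid \cite{FL}.

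Like (\ref{Lim formula}), our results concern the $p^k$-torsion and not the whole Sylow $p$-subgroup. Our algebraic exponent $2^{1-r}$ is best possible for $r\leq 2$, but we do not know the best exponent for larger $r$. For a general $G$, we also do not know whether a power saving holds for all layers at once.

Section \ref{modules} contains the algebraic results. In Section \ref{arith} we compare the $K$-groups with coinvariants, and in Section \ref{main} we deduce the growth formulas. Section \ref{remarks} gives examples and discusses sharpness.

\section{Iwasawa modules}\label{modules}

\subsection{Iwasawa invariants and coinvariants}

Let $G$ be a torsion-free pro-$p$ $p$-adic Lie group. All modules over Iwasawa algebras are finitely generated left modules. The ring $\Om=\Om(G)=\Fp\ps{G}$ is a Noetherian domain \cite[Theorem C]{AB}. Hence any two nonzero left ideals have nonzero intersection, and every $\Om$-module has a rank. The rank is zero precisely when the module is torsion. A torsion module stays torsion on restriction to an open subgroup. For an $\Om$-module $M$ and an open subgroup $U$, put
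\[ \nu_M(U)=\frac{\dim M_U}{|G:U|}, \]
where the dimension is over $\Fp$.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item We have $\dim M_U=\dim (M^\vee)^U=\dim\Hom_{\Om}(M,\Fp[G/U])$, where $M^\vee$ is the Pontryagin dual. This number depends only on the conjugacy class of $U$.
\item If $M'\to M\to M''\to 0$ is exact, then $\nu_{M''}\leq\nu_M\leq\nu_{M'}+\nu_{M''}$. If $M$ is cyclic, then $\nu_M\leq 1$.
\item If $U'\subseteq U$ is open, then $\nu_M(U')\leq\nu_M(U)\leq|U:U'|\,\nu_M(U')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is duality and Frobenius reciprocity, and (b) is the right exactness of coinvariants. By Nakayama's lemma, $M$ is generated over $\Om(U)$ by $\dim M_U$ elements. Thus $\dim M_U\leq \dim M_{U'}\leq|U:U'|\dim M_U$, which is (c).
\end{proof}

For a $\Zp\ps{G}$-module $M$ and $k\geq1$, put
\[ \mu_k(M)=\mu_G(M/p^k)=\sum_{l=0}^{k-1}\rank_\Om\big(p^lM/p^{l+1}M\big). \]
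If $M$ is torsion, then $\mu_k(M)=\mu_G(M)$ for all large $k$ (see \cite[Lemma 2.1.1]{Lim}).

\begin{lemma}\label{devissage}
For every $\Zp\ps{G}$-module $M$ there is a torsion $\Om$-module $T$ such that
\[ \Big|\log_p|M_U/p^k|-\mu_k(M)|G:U|\Big|\leq k\dim T_U \]
for all open subgroups $U$ and all $k\geq 1$.
\end{lemma}

\begin{proof}
Call a function of $U$ negligible if its absolute value is at most $\dim T_U$ for some fixed torsion $\Om$-module $T$. If $Y$ is an $\Om$-module of rank $s$, there are maps $\Om^s\to Y$ and $Y\to\Om^s$ with torsion cokernels. So $\dim Y_U-s|G:U|$ is negligible. An exact sequence $0\to Y'\to\Om^t\to Y\to0$ then shows that
\[ \dim H_1(U,Y)=\dim Y'_U-t|G:U|+\dim Y_U \]
is negligible too. Now take $Y_l=p^lM/p^{l+1}M$. By the long exact homology sequence, $\log_p|M_U/p^k|$ differs from $\sum_{l<k}\dim (Y_l)_U$ by at most $\sum_{l<k}\dim H_1(U,Y_l)$. Since $Y_0$ is Noetherian, the surjections $p:Y_l\to Y_{l+1}$ are eventually bijective. Hence the $Y_l$ fall into finitely many isomorphism classes, and the lemma follows.
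\end{proof}

\subsection{Uniform groups}\label{uniform}

Suppose that $G$ is uniform of dimension $d$, and write $G_n=G^{p^n}$. We identify $G$, as a set, with its Lie lattice $\fg$ (see \cite[Chapters 4 and 9]{DSMS}). Then $[\fg,\fg]\subseteq p\fg$, the group law is the Campbell-Hausdorff series, and conjugation by $g$ is the linear map $\exp(\ad g)$. We have $G_n=p^n\fg$, and the additive and multiplicative cosets of $G_n$ agree. If $\fu$ is an open Lie sublattice of $\fg$, then $p\fu$ is a uniform open subgroup. We write $\core(U)$ for the intersection of the conjugates of a subgroup $U$. Two known facts will be used.

\begin{lemma}\label{lattice}
There is an integer $c_1$ such that every open subgroup $U$ of $G$ has a normal subgroup $U^\circ$ of index at most $p^{c_1}$ which is a Lie sublattice of $\fg$.
\end{lemma}

\begin{proof}
By \cite[Theorems 3.8 and 3.10]{DSMS}, $U$ has a powerful open normal subgroup of bounded index. Being torsion-free, this subgroup is uniform \cite[Theorem 4.5]{DSMS}. Its Lie operations are given by the same limit formulas as those of $G$.
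\end{proof}

\begin{proposition}\label{Perbet}
If $M$ is a torsion $\Om$-module, then $\nu_M(G_n)=O(p^{-n})$.
\end{proposition}

\begin{proof}
This is a special case of \cite[Th\'eor\`eme 2.1]{Per}.
\end{proof}

\subsection{The case of an arbitrary open subgroup}

For a $G$-set $X$, we write $X^g$ for the set of fixed points of $g$.

\begin{proposition}\label{Farber}
Let $G$ be a torsion-free pro-$p$ $p$-adic Lie group, $M$ a torsion $\Om(G)$-module and $\eps>0$. There are a finite set $\Sigma\subseteq G-\{1\}$ and a constant $C\geq 1$ such that every finite continuous $G$-set $X$ satisfies
\[ \dim\Hom_{\Om(G)}\big(M,\Fp[X]\big)\leq\eps|X|+C\sum_{g\in\Sigma}|X^g|. \]
\end{proposition}

\begin{proof}
We argue by induction on $\dim G$. If $G$ is trivial, then $M=0$. Suppose that $\dim G\geq 1$ and that the assertion fails. Both sides are additive in $X$. So for each pair $j=(\Sigma,C)$ there is an open subgroup $U_j$ such that $G/U_j$ violates the inequality. The pairs form a directed set, and we fix an ultrafilter containing all its final segments. Limits and the phrase ``almost all'' refer to this ultrafilter. Since $\nu_M$ is bounded, we have
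\begin{equation}\label{few fixed}
\lim_j\nu_M(U_j)>0\qquad\mbox{and}\qquad\lim_j\frac{|(G/U_j)^g|}{|G:U_j|}=0\quad\mbox{for all } g\neq1.
\end{equation}

\medskip
\emph{Step 1: the limit subgroup.} For each open normal subgroup $N$, the group $U_jN$ takes the same value $P_N$ for almost all $j$. These values are compatible, so the closed subgroup $P=\bigcap_NP_N$ satisfies $PN=P_N$. Hence every open subgroup containing $P$ contains almost all $U_j$. If $P$ were open, we could take $N$ inside the Frattini subgroup of $P$ and deduce that $U_j=P$ for almost all $j$. As $\core(P)\neq 1$, this would contradict (\ref{few fixed}). Therefore $\dim P<\dim G$.

Choose open subgroups $G=G^0\supset G^1\supset\cdots$ with intersection $P$, each normal of index $p$ in its predecessor. Put $\Om_l=\Om(G^l)$. For an $\Om_l$-module $S$, define
\[ \nu_l(S)=\lim_j\frac{\dim S_{U_j}}{|G^l:U_j|}. \]
Then $\nu_l$ has the properties in Lemma \ref{basic}(b), and $\nu_{l+1}(S)=p\,\nu_l(S)$.

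\medskip
\emph{Step 2: critical modules.} We use Krull dimension as in \cite[\S6.2]{MR}. A module is $\kappa$-critical if it has Krull dimension $\kappa$ and all its proper quotients have smaller Krull dimension. Every nonzero module has a critical submodule, and a nonzero submodule of a $\kappa$-critical module is $\kappa$-critical. Restriction from $\Om_l$ to $\Om_{l+1}$ preserves Krull dimension, since this is a finite normalizing extension \cite[\S10.1]{MR}.

Let $\kappa$ be the least Krull dimension, over all $l$, of a torsion $\Om_l$-module $S$ with $\nu_l(S)>0$. It exists by (\ref{few fixed}). Call an $\Om_l$-module \emph{minimal} if it is torsion and $\kappa$-critical. If $S$ is minimal and $S'$ is a nonzero submodule, then
\begin{equation}\label{null quotient}
\nu_l(S/S')=0,\qquad\mbox{and hence}\qquad\nu_l(S)\leq\nu_l(S').
\end{equation}
Taking $S'$ cyclic gives $\nu_l(S)\leq1$. Let $\nu^*\leq 1$ be the supremum of $\nu_l(S)$ over all $l$ and all minimal $\Om_l$-modules $S$. Every module has a finite filtration with critical quotients, so $\nu^*>0$.

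\medskip
\emph{Step 3: a minimal $\Om_l$-module $S$ with $\nu_l(S)>0$ has nonzero annihilator.} Suppose that $S$ is faithful. We choose inductively $b_t\in\Om_l$ and $s_t\in S$ for $t\geq1$ such that
\[ b_ts_1=\cdots=b_ts_{t-1}=0,\qquad b_ts_t\neq0. \]
A nonzero $b_t$ with the first property exists because $S$ is torsion, and then $s_t$ exists because $S$ is faithful. Let $V_j=\Fp[G^l/U_j]$, and consider the subspaces
\[ V_{j,t}=\{\phi(s_t):\phi\in\Hom_{\Om_l}(S,V_j)\}\subseteq V_j. \]
As $b_t$ kills $V_{j,1},\dots,V_{j,t-1}$, we have $\sum_t\dim b_tV_{j,t}\leq\dim V_j$. On the other hand,
\[ \dim b_tV_{j,t}=\dim\Hom_{\Om_l}(S,V_j)-\dim\Hom_{\Om_l}(S/\Om_lb_ts_t,V_j). \]
By (\ref{null quotient}), $\lim_j \dim b_tV_{j,t}/\dim V_j=\nu_l(S)$ for each $t$. Thus $t\,\nu_l(S)\leq1$ for every $t$, which is absurd.

\medskip
\emph{Step 4: descending the chain.} Choose $l_0$ and a minimal $\Om_{l_0}$-module $S_{l_0}$ with $\nu_{l_0}(S_{l_0})>(1-1/p)\nu^*$. We construct minimal $\Om_l$-modules $S_l$ for $l\geq l_0$, with $\nu_l(S_l)>(1-1/p)\nu^*$, whose annihilators $\fa_l\subseteq\Om_l$ satisfy
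\begin{equation}\label{control}
\fa_l\subseteq\Om_l\,\fa_{l+1}.
\end{equation}
Given $S_l$, pick $g\in G^l-G^{l+1}$ and a critical $\Om_{l+1}$-submodule $T$ of $S_l$. Then $S'=\sum_{u=0}^{p-1}g^uT$ is a nonzero $\Om_l$-submodule of $S_l$, so it has Krull dimension $\kappa$. The $g^uT$ have isomorphic lattices of $\Om_{l+1}$-submodules, so all of them are minimal. Put $T_u=g^uT/\big(g^uT\cap\sum_{w<u}g^wT\big)$. By (\ref{null quotient}),
\[ (p-1)\nu^*<p\,\nu_l(S_l)\leq\nu_{l+1}(S')\leq\sum_{u=0}^{p-1}\nu_{l+1}(T_u). \]
Each summand is at most $\nu^*$, so none is zero. By (\ref{null quotient}) again, no $T_u$ is a proper quotient of $g^uT$. In other words, the sum defining $S'$ is direct. Let $S_{l+1}$ be one of the $g^uT$ with $\nu_{l+1}(g^uT)\geq\nu_l(S_l)$. If $f=\sum_ug^uf_u$ lies in $\fa_l$, where $f_u\in\Om_{l+1}$, then $f$ kills $S_{l+1}$, and by directness so does each $f_u$. This proves (\ref{control}).

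\medskip
\emph{Step 5: conclusion.} By (\ref{control}) the left ideals $\Om\fa_l$ increase. So for all $l\geq l_1$, say, they equal one left ideal $\fa$, which is nonzero by Step 3. As $\Om$ is free over $\Om_l$ on a basis containing $1$, we get $\fa_l=\fa\cap\Om_l$ for $l\geq l_1$. These compact sets decrease, and their intersection is $\fa\cap\Om(P)$. If the intersection were zero, every open ideal of $\Om$ would contain one of them and therefore contain $\fa$, forcing $\fa=0$. Hence some nonzero $f\in\Om(P)$ kills $S_{l_1}$.

Put $X_j=G^{l_1}/U_j$. If $S_{l_1}$ has $t$ generators, then
\[ \dim\Hom_{\Om_{l_1}}\big(S_{l_1},\Fp[X_j]\big)\leq t\dim\Hom_{\Om(P)}\big(\Om(P)/\Om(P)f,\Fp[X_j]\big). \]
The $P$-set $X_j$ is a subset of $G/U_j$ of fixed positive density. So (\ref{few fixed}) and the induction hypothesis for $P$ show that the right side, divided by $|X_j|$, has limit zero. Thus $\nu_{l_1}(S_{l_1})=0$, a contradiction.
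\end{proof}

For the rest of the paper, $G$ is uniform of dimension $d$.

\begin{lemma}\label{fixed points}
Let $g\in G-\{1\}$ and $\eps>0$. There is a closed normal subgroup $N\neq1$ of $G$ which lies in every open subgroup $U$ with $|(G/U)^g|\geq\eps|G:U|$.
\end{lemma}

\begin{proof}
Let $\fn\subseteq\fg$ be the $\Zp$-span of the conjugates of $g$. For a surjective linear form $\lambda:\fn\to\Zp$, the function $h\mapsto\lambda(hgh^{-1})$ is given on $\fg$ by a nonzero convergent power series, so its zero set has Haar measure zero. The measure of $\{h:\lambda(hgh^{-1})\in p^a\Zp\}$ is therefore a locally constant function of $\lambda$ which decreases to $0$ as $a\to\infty$. By compactness, there is an $a$ for which it is less than $\eps$ for all $\lambda$.

For $U$ as in the statement, the set of $h$ with $hgh^{-1}\in U$ has measure at least $\eps$. So no $\lambda$ maps the span $\fn'$ of these conjugates into $p^a\Zp$. By the elementary divisor theorem, $\fn'\supseteq p^a\fn$. Now $p^{c_1}\fn'\subseteq U^\circ$ by Lemma \ref{lattice}. Hence $U$ contains all conjugates of $g^{p^{a+c_1}}$, and we let $N$ be the closed subgroup that they generate.
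\end{proof}

\begin{corollary}\label{alg all}
Let $M$ be a torsion $\Om$-module and $\eps>0$. There are finitely many nontrivial closed normal subgroups of $G$ such that $\nu_M(U)\leq\eps$ for every open subgroup $U$ containing none of them.
\end{corollary}

\begin{proof}
Apply Proposition \ref{Farber} with $\eps/2$, and then apply Lemma \ref{fixed points} to each $g\in\Sigma$ with $\eps/(2C|\Sigma|)$.
\end{proof}

\subsection{Power saving estimates}

In this subsection we fix a torsion $\Om$-module $M$ and write $\nu=\nu_M$. Our aim is the following result.

\begin{proposition}\label{power}
\begin{enumerate}[(a)]
\item Let $P$ be a closed subgroup of $G$ of dimension $r\geq1$ with $\core(P)=1$. Then $\nu(PG_n)=O(p^{-\theta n})$ for every $\theta<2^{1-r}$.
\item Put $\delta=1/(d+2)!$ and fix an integer $c\geq0$. Then $\nu(U)=O(p^{-\delta n})$, uniformly for all $n$ and all open subgroups $U$ with $G_{n+c}\subseteq\core(U)\subseteq G_n$.
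\end{enumerate}
\end{proposition}

The proof needs two lemmas. The first compares a subgroup with the intersection of a family of its conjugates.

\begin{lemma}\label{shear}
Let $W\triangleleft V$ be open subgroups of $G$ such that $V/W\cong(\Z/p^j)^2$ with basis $x,y$, where $j\geq 1$. Suppose that some element of $G$ normalizes $V$ and $W$ and acts on $V/W$ by $x\mapsto xy$, $y\mapsto y$. Put $W_u=\langle W,x^{p^{j-u}},y^{p^{j-u}}\rangle$. Then
\[ \nu\big(\langle W,x\rangle\big)\leq2pj^2\max_{0\leq u\leq j}p^{-u}\nu(W_u). \]
\end{lemma}

\begin{proof}
The abelian group $V/W$ acts on $E=(M^\vee)^W$. For $0\leq k\leq j$ and $t\geq0$, let $E_k$ be the subspace fixed by $x^{p^k}$ and $y^{p^k}$, and let $E_{k,t}\subseteq E_k$ be the subspace fixed by $xy^t$ and $y^{p^k}$. The groups $\langle W,xy^t,y^{p^k}\rangle$ are conjugate in $G$ as $t$ varies. So $d_k=\dim E_{k,t}$ is independent of $t$.

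Let $k\geq1$ and $0\leq t\leq p^{k-1}/k$. The operator $\Pi_t=\prod_{0\leq s<t}(xy^s-1)$ kills $E_{k,s}$ for $s<t$. On $E_{k,t}$ it acts as $\prod_{s=1}^t(y^{-s}-1)$. This is a unit times $(y-1)^w$, where
\[ w=\sum_{s=1}^tp^{\ord_p(s)}\leq kt\leq p^{k-1}. \]
Hence $\dim\Pi_tE_{k,t}$ is at least the rank of $y^{p^{k-1}}-1$ on $E_{k,t}$, which is $d_k-d_{k-1}$. It follows that
\[ \dim E_k\geq\sum_t\dim\Pi_tE_{k,t}\geq\frac{p^{k-1}}{k}(d_k-d_{k-1}). \]
Summing over $k$ and using $d_0=\dim E_0$, we get $d_j\leq pj\sum_{k=0}^jp^{-k}\dim E_k$. It remains to substitute $d_j=p^j|G:V|\,\nu(\langle W,x\rangle)$ and $\dim E_k=p^{2k}|G:V|\,\nu(W_{j-k})$.
\end{proof}

Write $a^+=\max\{a,0\}$. For a direct summand $\fp$ of the $\Zp$-module $\fg$ and $a\in\Z$, put $\fp_a=\fp+p^{a^+}\fg$. For an open Lie sublattice $\fu$, put $\nu[\fu]=\nu(p\fu)$. This is an increasing function of $\fu$.

Suppose that $[\fp,\fp]\subseteq\fp_m$, where $m\geq 0$. Let $\xi\in\fg$ be such that the map $\ad\xi:\fp\to\fg/\fp$ has rank $\rho\geq1$. Choose a basis $(x_k)$ of $\fp$ and a basis $(y_k)$ of a complement such that
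\[ [\xi,x_k]\equiv p^{e_k}y_k \pmod{\fp}\quad(k\leq\rho),\qquad[\xi,x_k]\in\fp\quad(k>\rho), \]
where $e_1\leq\cdots\leq e_\rho$. Put $e_k=\infty$ for $\rho<k\leq\rank\fp$, and $e=\max_ke_k$. Thus $e$ is finite exactly when the map is injective. For integers $a\leq b\leq m$, define
\[ \fw(a,b)=\{x\in\fp_b:[\xi,x]\in\fp_a\}. \]
This is a Lie sublattice by the Jacobi identity, because $\fp_b\subseteq\fp_a$ are Lie sublattices.

\begin{lemma}\label{descent}
In this situation, for every $\eps>0$ there is an integer $a$ with $0\leq a\leq m$ such that
\[ a\geq\max\Big\{\frac{m}{\rho+1},\frac{m-e}{\rho}\Big\}-C\qquad\mbox{and}\qquad\nu[\fp_m]\leq Cp^{\eps m}\max_{0\leq u\leq a}p^{u-a}\,\nu[\fw(u,u)], \]
where $C$ depends only on $p$, $d$ and $\eps$.
\end{lemma}

\begin{proof}
Fix $j\geq 1$ with $2pj^2\leq p^{\eps j}$, and put $B=dj$ and $q=p^{3B+1}$. If $\fw$ is an open Lie sublattice, then $\fh=qp^{-B}\fw$ satisfies $[\fh,\fh]\subseteq p^{2B+1}\fh$. So the group law of $\fh$ agrees with addition modulo $p^{2B}\fh=qp^B\fw$. Consequently $q\fu$ is a subgroup for every lattice $\fu$ between $p^B\fw$ and $p^{-B}\fw$, and the additive and multiplicative quotients of such subgroups coincide. For these lattices we write $\tilde\nu(\fu)=\nu(q\fu)$.

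Call a pair $(a,b)$ of integers \emph{admissible} if
\[ b\leq m\qquad\mbox{and}\qquad b-a\geq e'+2B,\quad\mbox{where } e'=\min\{a^+,e\}. \]
If $(a,b)$ is admissible, so is $(a-u,b-u)$ for all $u\geq0$. We shall use lattices of the form
\[ \sum_kp^{\alpha_k^+}\Zp x_k+\sum_kp^{\beta_k^+}\Zp y_k. \]
The lattice $\fw(a,b)$ is the one with $\alpha_k=a-e_k$ and $\beta_k=b$. For admissible $(a,b)$ and $1\leq l\leq\rho$, define $\fu_l(a,b)$ by
\[ \alpha_k=\begin{cases}a+j-e_k&\mbox{if }k<l,\\a-e_k&\mbox{if }k\geq l,\end{cases}\qquad\qquad
\beta_k=\begin{cases}b-lj&\mbox{if }l<k\leq\rho,\\b-(l-1)j&\mbox{otherwise.}\end{cases} \]
Define $\fu'_l(a,b)$ in the same way, except that $\alpha_l=a+j-e_l$. These lattices lie between $p^B\fw(a,b)$ and $p^{-B}\fw(a,b)$, and
\begin{equation}\label{inclusions}
\fw(a,b)\subseteq\fu_1(a,b),\qquad\fu'_l(a,b)\subseteq\fu_{l+1}(a,b)\quad(l<\rho),\qquad\fu'_\rho(a,b)=\fw\big(a+j,b-(\rho-1)j\big).
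\end{equation}
We claim that
\begin{equation}\label{one step}
\tilde\nu\big(\fu_l(a,b)\big)\leq2pj^2\max_{u\geq0}p^{-u}\,\tilde\nu\big(\fu'_l(a-u,b-u)\big).
\end{equation}

Put $s=b-a-lj$, so that $s\geq e'+B$. Let $h$ be conjugation by $p^s\xi\in G$. Then $h\equiv1+p^s\ad\xi$ modulo $p^{2s}\mathrm{End}(\fg)$. The lattice $\fu'=\fu'_l(a,b)$ contains $p^{(a+j)^+}\fp+p^{b^+}\fg$. This has two consequences.
\begin{enumerate}[(i)]
\item $h-1$ maps $p^{(b-B)^+}\fg$ into $\fu'$, since $s\geq B$.
\item If $\alpha\geq(a-e_k)^+$, then $(h-1)p^\alpha x_k\equiv p^{\alpha+e_k+s}y_k\pmod{\fu'}$, where the right side means $0$ for $k>\rho$. Indeed $\alpha\geq a-e'$, so that $\alpha+s\geq a+j$ and $\alpha+2s\geq b$.
\end{enumerate}
The exponents of $\fu'$ satisfy $\beta_k\geq b-B$ for all $k$, and $\alpha_k+e_k+s=\beta_k$ for $k\leq\rho$. So (i) and (ii) show that $h$ preserves $\fu'$.

Let $j'=(a+j-e_l)^+-(a-e_l)^+\leq j$. If $j'=0$, then $\fu_l(a,b)=\fu'$ and (\ref{one step}) is trivial. Otherwise put
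\[ x=p^{(a-e_l)^+}x_l,\qquad y=p^{(a-e_l)^++e_l+s}y_l=p^{\beta_l-j'}y_l. \]
Modulo $\fu'$, these form a basis of a group $(\Z/p^{j'})^2$, and $\fu_l(a,b)=\fu'+\Zp x$. By (ii) and (i), we have $hx\equiv x+y$ and $hy\equiv y$ modulo $\fu'$. We may therefore apply Lemma \ref{shear} to $W=q\fu'$ with the basis $qx,qy$. Since $W_u\subseteq q\,\fu'_l(a-u,b-u)$, this proves (\ref{one step}).

Now set $\Phi(a,b)=\max_{u\geq0}p^{-u}\,\tilde\nu(\fw(a-u,b-u))$. Applying (\ref{inclusions}) and (\ref{one step}) for $l=1,\dots,\rho$ in turn, to all the pairs $(a-u,b-u)$, gives
\[ \Phi(a,b)\leq(2pj^2)^\rho\,\Phi\big(a+j,b-(\rho-1)j\big) \]
for admissible $(a,b)$. Start from $(0,m)$ and iterate until a pair $(a,b)$ is reached which is not admissible. Then $b-a=m-\rho a$, and
\[ 0\leq m-\rho a<\min\{a,e\}+2B. \]
This gives the asserted bounds on $a$. There were $a/j$ iterations, so
\[ \tilde\nu(\fp_m)\leq\Phi(0,m)\leq(2pj^2)^{\rho a/j}\,\Phi(a,b)\leq p^{\eps m}\,\Phi(a,a). \]
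In $\Phi(a,a)$ the terms with $u>a$ are dominated by the term with $u=a$. Finally, $\tilde\nu(\fw)\leq\nu[\fw]\leq q^d\tilde\nu(\fw)$ for every open Lie sublattice $\fw$, by Lemma \ref{basic}(c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{power}]
(a) Let $\fp$ be the intersection of $\fg$ with the $\Qp$-Lie algebra of $P$. It is a subalgebra and a direct summand of rank $r$, and it contains no nonzero ideal of $\fg$. We have $p^t\fp\subseteq P\subseteq\fp$ for some $t$, so $PG_n$ contains $p^{t+1}\fp_n$ with bounded index. By Lemma \ref{basic}(c), it suffices to show that $\nu[\fp_n]=O(p^{-\theta n})$ for every such subalgebra $\fp$. We use induction on $r$.

Since $\fp$ is not an ideal, we can fix $\xi$ with $\rho\geq1$ and apply Lemma \ref{descent} with $m=n$. The kernel $\fp'$ of $\ad\xi:\fp\to\fg/\fp$ is a subalgebra and a direct summand of rank $r-\rho$, and $\fw(u,u)\subseteq\fp'_{u-e_\rho}$. Hence a bound $\nu[\fp'_u]=O(p^{-\theta'u})$ with $0\leq\theta'\leq1$ implies
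\[ \nu[\fp_n]=O(p^{\eps n-\theta'a}). \]
If $\fp'=0$, then $\theta'=1$ is allowed by Proposition \ref{Perbet}. In this case $e$ is finite, so $a\geq n/r-O(1)$, and $1/r\geq2^{1-r}$. If $\fp'\neq0$, then any $\theta'<2^{1-r+\rho}$ is allowed by induction, and $a\geq n/(\rho+1)-O(1)\geq2^{-\rho}n-O(1)$. As $\eps$ is arbitrary, (a) follows.

(b) Put $c'=c+c_1+2$. Call a direct summand $\fp$ of $\fg$ \emph{movable} if no nonzero direct summand $\fp'$ of $\fp$ satisfies $[\fg,\fp']\subseteq\fp'_{c'}$. Direct summands of a movable $\fp$ are movable. Put $\delta_r=6/(r+3)!$. We prove the following statement by induction on $r$.
\begin{quote}
$(A_r)$ For every $\theta<\delta_r$ we have $\nu[\fu]=O(p^{-\theta n})$, uniformly for all $n\geq 0$, all movable $\fp$ of rank $r$ and all open Lie sublattices $\fu\subseteq\fp_n$.
\end{quote}
Proposition \ref{Perbet} gives $(A_0)$. Let $r\geq1$, and note that $\delta_r=\delta_{r-1}/(r+3)$. After enlarging $\fu$ to $\fu+p^n\fg$, we can find a basis $z_1,\dots,z_r$ of $\fp$ such that
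\[ \fu=\sum_{k=1}^rp^{a_k}\Zp z_k+p^n\fg,\qquad 0\leq a_1\leq\cdots\leq a_r\leq n. \]
If $a_r\geq n/(r+3)$, we apply $(A_{r-1})$ to the span of $z_1,\dots,z_{r-1}$, with $a_r$ in place of $n$.

Otherwise put $m=n-2a_r\geq n(r+1)/(r+3)$. Since $p^{a_r}\fp\subseteq\fu$, we have $p^{2a_r}[\fp,\fp]\subseteq\fp_n$, and so $[\fp,\fp]\subseteq\fp_m$. Since $\fp$ is movable, we can choose $\xi$ with $e_1<c'$. Then $\fw(u,u)\subseteq\fp'_{u-c'}$, where $\fp'$ is the span of $x_2,\dots,x_r$. Lemma \ref{descent} and $(A_{r-1})$ now give
\[ \nu[\fu]\leq\nu[\fp_m]=O(p^{\eps n-\theta'a}),\qquad a\geq\frac{m}{r+1}-C\geq\frac{n}{r+3}-C, \]
for any $0\leq\theta'<\delta_{r-1}$. The constants do not depend on $\fp$, $\fu$ or $\xi$. This proves $(A_r)$.

Now let $U$ be as in (b), with $n\geq1$, and put $\fu=U^\circ$. Then $\fu\supseteq p^{n+c'-2}\fg$. Choose a basis $(z_k)$ of $\fg$ with $\fu=\sum p^{a_k}\Zp z_k$, and let $\fp$ be the span of the $z_k$ with $a_k<n$. Thus $p^{n-1}\fp\subseteq\fu\subseteq\fp_n$.

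We claim that $\fp$ is movable. Suppose that $[\fg,\fp']\subseteq\fp'_{c'}$ for a nonzero direct summand $\fp'$ of $\fp$, and put $\fn=\fp'_{c'-1}$. Then $[\fg,\fn]\subseteq\fp'_{c'}\cap p\fg=p\fn$, so $\fn$ is stable under conjugation by $G$. As $p^{n-1}\fn\subseteq\fu$, we obtain $p^{n-1}\fn\subseteq\core(U)\subseteq p^n\fg$, which is false. This proves the claim.

In particular $\fp\neq\fg$, so its rank $r$ is at most $d-1$ and $\delta_r>\delta$. Since $p\fu$ has bounded index in $U$, the result follows from $(A_r)$.
\end{proof}

\begin{corollary}\label{simple}
Let $U$ be an open subgroup of $G$, and let $n$ be the largest integer with $\core(U)\subseteq G_n$. The following bounds hold uniformly in $U$.
\begin{enumerate}[(a)]
\item If $\fg\otimes\Qp$ is simple, then $\nu(U)=O(p^{-\delta n})=O(|G:U|^{-\delta/d})$.
\item If $\fg\otimes\Qp$ is the direct sum of a simple Lie algebra and a one-dimensional centre, then $\nu(U)=O(p^{-\delta n/2})$.
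\end{enumerate}
\end{corollary}

\begin{proof}
(a) The conjugates of any $x\in\fg-p\fg$ span an open sublattice. By Nakayama's lemma and compactness, this sublattice contains $p^{c_2}\fg$ with $c_2$ independent of $x$. Now $\core(U)$ contains $p^nx$ for some such $x$, so the lattice $\core(U)^\circ$ contains all conjugates of $p^{n+c_1}x$. Hence $\core(U)\supseteq G_{n+c}$ with $c=c_1+c_2$. So Proposition \ref{power}(b) applies, and $|G:U|\leq p^{d(n+c)}$.

(b) The centre $Z$ of $G$ is isomorphic to $\Zp$, with generator $z$ say, and $G/Z$ is uniform with simple Lie algebra. We may assume that $M=\Om/\Om f$ with $f\neq0$. Write $f=(z-1)^tf'$, where $f'$ has nonzero image in $\Om(G/Z)$. Then $M$ is filtered by $M'=\Om/\Om f'$ and $t$ copies of $\Om(G/Z)$, and $M'_Z$ is torsion over $\Om(G/Z)$. Lemma \ref{basic} gives
\[ \nu(U)\leq t\,|Z:U\cap Z|^{-1}+\nu_{M'_Z}(UZ/Z). \]
The first term is at most $tp^{-n}$, because $U\cap Z\subseteq\core(U)$. By the proof of (a), the second is $O(p^{-\delta m})$, where $m$ is least with $G_m\subseteq UZ$. The commutator subgroup of $G_m$ lies in $U$ and is normal in $G$, so it lies in $G_n$. Fix $x,y\in\fg$ and $c_3$ with $[x,y]\notin p^{c_3}\fg$. By the Campbell-Hausdorff formula, the group commutator of $p^{m+c_3}x$ and $p^{m+c_3}y$ is not in $G_{2m+3c_3}$. Hence $n<2m+3c_3$, and (b) follows.
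\end{proof}

\section{Arithmetic preliminaries}\label{arith}

\subsection{Even $K$-groups and Iwasawa cohomology}\label{setting}

From now on, $F$ is a number field and $F_\infty/F$ is a Galois extension, unramified outside finitely many primes, whose Galois group $G$ is uniform pro-$p$ of dimension $d\geq 1$. A \emph{layer} is a finite extension of $F$ inside $F_\infty$, and $F_n$ is the layer fixed by $G_n$. Let $S$ consist of the primes above $p$, the infinite primes and the primes ramified in $F_\infty/F$. Let $S'$ be the set of finite primes in $S$ not above $p$. For a layer $L$, write $G_S(L)$ for the Galois group of the maximal extension of $L$ unramified outside $S$. Put
\[ \mathcal{H}=H^2_{\Iw,S}\big(F_\infty/F,\Zp(i)\big)=\varprojlim_LH^2\big(G_S(L),\Zp(i)\big),\qquad\mu=\mu_G(\mathcal{H}),\qquad\mu_k=\mu_k(\mathcal{H}), \]
where the limit is taken with respect to corestriction.

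\begin{proposition}\label{Lim input}
The $\Zp\ps{G}$-module $\mathcal{H}$ is finitely generated and torsion. For every layer $L$, with $U=\Gal(F_\infty/L)$, there is an exact sequence of finite groups
\[ 0\lra K_{2i-2}(\Op_L)[p^\infty]\lra\mathcal{H}_U\lra\bigoplus_wC_w\lra0, \]
where $w$ runs over the primes of $L$ above $S'$ and each $C_w$ is cyclic.
\end{proposition}

\begin{proof}
The first assertion is \cite[Proposition 4.1.1]{Lim}. By \cite[Proposition 4.1.5]{Lim}, applied over the base field $L$, we have $\mathcal{H}_U\cong H^2(G_S(L),\Zp(i))$. The sequence is then given by \cite[Corollary 3.2.3, Lemma 3.2.4 and Remark 3.2.5]{Lim}, which rest on the work of Soul\'e and of Rost-Voevodsky.
\end{proof}

\begin{corollary}\label{reduction}
There is a torsion $\Om$-module $T$ such that, for every layer $L$ and every $k\geq1$,
\[ \Big|\log_p\big|K_{2i-2}(\Op_L)[p^k]\big|-\mu_k[L:F]\Big|\leq k[L:F]\,\nu_T\big(\Gal(F_\infty/L)\big). \]
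\end{corollary}

\begin{proof}
Write $K=K_{2i-2}(\Op_L)$ and $U=\Gal(F_\infty/L)$. As $K$ is finite, $|K[p^k]|=|K/p^k|$. The exact sequence
\[ \bigoplus_wC_w[p^k]\lra K/p^k\lra\mathcal{H}_U/p^k\lra\bigoplus_wC_w/p^k\lra0 \]
shows that $\log_p|K/p^k|$ and $\log_p|\mathcal{H}_U/p^k|$ differ by at most $k$ times the number of primes $w$. Let $D_v\subseteq G$ be a decomposition group at $v\in S'$. The number of primes of $L$ above $v$ is $|U\backslash G/D_v|=\dim\Fp\ps{G/D_v}_U$. Since $v$ ramifies, $D_v\neq1$, and so $\Fp\ps{G/D_v}$ is a torsion $\Om$-module. Take for $T$ the direct sum of these modules and the module attached to $\mathcal{H}$ by Lemma \ref{devissage}.
\end{proof}

\section{Main results}\label{main}

We keep the setting of Subsection \ref{setting}. Recall that $\mu_k=\mu$ for all large $k$.

\subsection{Growth in arbitrary layers}

\begin{theorem}\label{main all}
Let $i\geq2$ and $\eps>0$ be given. There are finitely many Galois subextensions $E_1,\dots,E_s$ of $F_\infty/F$, each with $\dim\Gal(E_l/F)<d$, such that
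\[ \Big|\log_p\big|K_{2i-2}(\Op_L)[p^k]\big|-\mu_k[L:F]\Big|\leq\eps k[L:F] \]
for all $k\geq1$ and all layers $L$ contained in none of the $E_l$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{alg all} to the module $T$ of Corollary \ref{reduction}, and let the $E_l$ be the fixed fields of the resulting normal subgroups. These subgroups have positive dimension because $G$ is torsion-free.
\end{proof}

\begin{corollary}\label{sequences}
Let $(L_j)$ be a sequence of layers such that no proper Galois subextension of $F_\infty/F$ contains $L_j$ for infinitely many $j$. Then, for every $k\geq1$,
\[ \lim_{j\to\infty}\frac{\log_p\big|K_{2i-2}(\Op_{L_j})[p^k]\big|}{[L_j:F]}=\mu_k. \]
This applies in particular to every increasing sequence whose union has Galois closure $F_\infty$.
\end{corollary}

\begin{proof}
For each $\eps$, only finitely many $L_j$ lie in one of the fields $E_l$.
\end{proof}

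\subsection{Growth with a power saving}

\begin{theorem}\label{main tower}
Let $i\geq2$ be given. Let $L_\infty$ be a subextension of $F_\infty/F$ whose Galois closure over $F$ is $F_\infty$, and suppose that $r=\dim\Gal(F_\infty/L_\infty)\geq1$. Put $L_n=L_\infty\cap F_n$. Then for every $\theta<2^{1-r}$ we have
\[ \log_p\big|K_{2i-2}(\Op_{L_n})[p^k]\big|=\mu_k[L_n:F]+O\big(k[L_n:F]\,p^{-\theta n}\big), \]
uniformly in $n$ and $k$. In particular,
\[ \log_p\big|K_{2i-2}(\Op_{L_n})[p^n]\big|=\mu[L_n:F]+O\big([L_n:F]\,p^{-\theta n}\big). \]
\end{theorem}

\begin{proof}
The group $P=\Gal(F_\infty/L_\infty)$ has trivial core, and $\Gal(F_\infty/L_n)=PG_n$. The first formula follows from Corollary \ref{reduction} and Proposition \ref{power}(a). For the second, take $k=n$ and apply the first with a slightly larger $\theta$.
\end{proof}

\begin{theorem}\label{main uniform}
Let $i\geq2$ be given, and put $\delta=1/(d+2)!$. For a layer $L$ with Galois closure $\widetilde L$ over $F$, write
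\[ \log_p\big|K_{2i-2}(\Op_L)[p^k]\big|=\mu_k[L:F]+R_k(L). \]
The following bounds hold with constants independent of $L$, $k$ and $n$.
\begin{enumerate}[(a)]
\item Fix $c\geq0$. If $F_n\subseteq\widetilde L\subseteq F_{n+c}$, then $R_k(L)=O\big(k[L:F]\,p^{-\delta n}\big)$.
\item If the Lie algebra of $G$ is simple, then $R_k(L)=O\big(k[L:F]^{1-\delta/d}\big)$ for every layer $L$.
\item If the Lie algebra of $G$ is the direct sum of a simple Lie algebra and a one-dimensional centre, then $R_k(L)=O\big(k[L:F]\,p^{-\delta n/2}\big)$ whenever $F_n\subseteq\widetilde L$.
\end{enumerate}
\end{theorem}

\begin{proof}
The field $\widetilde L$ is the fixed field of the core of $\Gal(F_\infty/L)$. So the theorem follows by combining Corollary \ref{reduction} with Proposition \ref{power}(b) and Corollary \ref{simple}.
\end{proof}

\section{Some further remarks}\label{remarks}

\subsection{Examples}

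Suppose that $F$ contains a primitive $p$th root of unity. Let $a_1,\dots,a_s\in F^\times$ be independent modulo $p$th powers in the cyclotomic $\Zp$-extension of $F$. The fields $L_n=F(a_1^{1/p^n},\dots,a_s^{1/p^n})$ fall under Theorem \ref{main tower} with $d=s+1$ and $r=1$. So for every $\eps>0$,
\[ \log_p\big|K_{2i-2}(\Op_{L_n})[p^n]\big|=\mu p^{sn}+O\big(p^{(s-1+\eps)n}\big), \]
where $\mu$ is the invariant of the Galois closure of $\bigcup L_n$. Apart from $p^{\eps n}$ in place of $n$, this is as precise as (\ref{Lim formula}) is for a Galois tower of the same degree.

Next, let $A$ be an abelian variety whose $p$-adic Galois image is open in $\mathrm{GSp}_{2g}(\Qp)$, such as an elliptic curve without complex multiplication. After a finite extension of $F$, the group of $F_\infty=F(A[p^\infty])$ is uniform. Theorem \ref{main uniform}(c) then applies to all layers, including the fields generated by one torsion point. Theorem \ref{main uniform}(b) applies to the subextension fixed by the scalars, and so covers the fields of definition of all $p$-power isogenies from $A$.

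\subsection{On the sharpness of the results}

\begin{remark}\label{exceptions}
The exceptional subextensions in Theorem \ref{main all} cannot be taken to be finite. Let $F$ be an abelian number field which contains a primitive $p$th root of unity and has at least three primes above $p$. Let $v$ be one of these primes. Then $r_2(F)>[F_v:\Qp]$, so by class field theory there is a $\Zp$-extension $E/F$ in which $v$ splits completely. By \cite[Lemma 5.2.1]{Lim}, every layer $L$ of $E$ satisfies
\[ \log_p\big|K_{2i-2}(\Op_L)[p]\big|\geq[L:F]-1. \]
Let $F_\infty$ be the compositum of $E$ with the cyclotomic $\Zp$-extension. Then $\mu=0$ by \cite[Proposition 5.1.1]{Lim}, so the conclusion of Corollary \ref{sequences} fails for the layers of $E$.
\end{remark}

\begin{remark}
The exponent $\theta$ in Proposition \ref{power}(a) cannot exceed $1/r$ in general. Let $G$ be the group of transformations
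\[ (t,z)\longmapsto\big(t+pa,\;z+\phi(t)\big) \]
of $p\Zp\times\Zp$, where $a\in\Zp$ and $\phi\in\Zp[t]$ has degree at most $r$. This group is uniform. The stabilizer $P$ of the origin has dimension $r$ and trivial core, and $G/PG_n=(p\Zp/p^{n+1}\Zp)\times\Z/p^n$. The element $g:(t,z)\mapsto(t,z+t^r)$ fixes a proportion at least $p^{-n/r}$ of this set. For $M=\Om/\Om(g-1)$, the dimension of $M_U$ is the number of orbits of $g$ on $G/U$. Hence $\nu_M(PG_n)\geq p^{-n/r}$.

Thus the threshold $2^{1-r}$ in Proposition \ref{power}(a) is optimal for $r=1$ and $r=2$. For $r\geq3$, the optimal value lies between $2^{1-r}$ and $1/r$, and we have not determined it.
\end{remark}

\end{document}
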